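\documentclass[preprint,12pt,fleqn]{elsarticle}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nim}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Od}{\mathcal{O}}

\begin{document}

\begin{frontmatter}

\title{Multiplicity modules and group graded basic Morita equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

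\begin{abstract}
Cocone\c t, Marcus and Todea proved that a group graded basic Morita equivalence between block extensions preserves the graded fusions of local pointed groups, and induces graded basic Morita equivalences at the level of their normalizers. We give a short proof, over an arbitrary residue field, by taking a multiplicity module of the given bimodule.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{s:intro}

Puig \cite{PuLo} showed that a basic Morita equivalence between blocks induces equivalences between blocks of centralizers of $p$-subgroups. Puig and Zhou \cite{PuZh} extended these to normalizers of local pointed groups. Versions for block extensions were obtained by Cocone\c t and Marcus \cite{CM} and, with the full grading group, by Cocone\c t, Marcus and Todea \cite[Theorem 1.2]{CMT}.

Our purpose is to give a simpler proof of this last theorem. We write down the local bimodule as a multiplicity module of the global one. One relative trace computation shows that it induces a Morita equivalence, and the statement on fusions follows from the conjugacy of vertices and sources.

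We fix a complete discrete valuation ring $\Od$ whose residue field $k$ is an arbitrary field of characteristic $p>0$. Let $G$ and $G'$ be finite groups with normal subgroups $H$ and $H'$, whose quotients are identified with one group $\bar G$. Write $\bar g$ for the image of $g$ in $\bar G$. Let $b$ be a $G$-invariant block of $\Od H$ and $b'$ a $G'$-invariant block of $\Od H'$, and put
\begin{gather*}
A=\Od Gb,\qquad B=\Od Hb,\qquad A'=\Od G'b',\qquad B'=\Od H'b',\\
K=\{(g,g')\in G\times G'\mid \bar g=\bar g'\}.
\end{gather*}
We view $H$ and $H'$ as the normal subgroups $H\times1$ and $1\times H'$ of $K$. Modules for a direct product are bimodules via $(h,h')m=hmh'^{-1}$. For pointed groups, the Brauer construction, and vertices and sources, see \cite{The}.

The proof in \cite{CMT} transfers fusions by an argument of K\"ulshammer and Puig \cite[1.17]{KuPu}, and determines defect pointed groups of the local blocks. It then embeds their source algebras by means of the extended Brauer quotient of \cite{PuZh}, and recovers a bimodule from the converse part of \cite[Theorem 3.10]{CM}. The approach closest to ours is that of Huang \cite{Hu}, who treats the case where $\bar G=1$ and $k$ is algebraically closed, and also allows stable equivalences. His local bimodules are the slashed modules of Biland \cite{Bi}, and ours are an explicit form of these. His proof uses Puig's theorem on the invariance of fusion systems, Brauer-friendly modules, and Linckelmann's results \cite{Li} on almost source algebras, after a reduction to fully centralized subgroups. None of these steps is needed here.

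Section \ref{s:prelim} contains the facts we need on multiplicity modules. To let normalizers act on them one needs the splitting theorem of Dade and Puig \cite{PuSplit}, of which Section \ref{s:split} gives an elementary proof over any field. Section \ref{s:fusions} describes the fusion groups. The local bimodule is constructed in Section \ref{s:local}, and the proof is completed in Section \ref{s:proof}.

We now recall the data which enter the statement.

\begin{defn}[{\cite[Definition 1.1]{CMT}}]\label{d:basic}
Let $M$ be an $\Od K$-module whose restriction to $H\times H'$ induces a Morita equivalence between $B$ and $B'$. We then say that $M$ induces a \emph{$\bar G$-graded Morita equivalence} between $A$ and $A'$. The equivalence is \emph{basic} if a vertex of $M$ projects injectively into $G$.
\end{defn}

Suppose that $M$ induces a basic equivalence, with vertex $\ddot P$ and source $\ddot N$, and let $S=\End_\Od(\ddot N)$. The setting of \cite[Theorem 1.2]{CMT}, which comes from \cite[Theorem 3.10 and Proposition 4.1]{CM}, is as follows. Both projections of $\ddot P$ are injective, with images $P$ and $P'$, and $\ddot N$ is an endopermutation module. There are defect pointed groups $P_\gamma$ of $G_{\{b\}}$ on $B$ and $P'_{\gamma'}$ of $G'_{\{b'\}}$ on $B'$, and idempotents $i\in\gamma$ and $i'\in\gamma'$, such that $iM$ is a direct summand of the $\Od[H'\ddot P]$-module $\ddot N\otimes i'B'$. Here $\ddot P$ acts diagonally, by conjugation on the second factor. This gives the embedding
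\begin{equation}\label{e:f}
f:iBi\simeq\End_{B'}(iM)\longrightarrow\End_{B'}(\ddot N\otimes i'B')\simeq S\otimes i'B'i',
\end{equation}
which is the identity component of the graded embedding $iAi\to S\otimes i'A'i'$ determined by $M$.

Let $Q_\delta\le P_\gamma$ be a local pointed group on $B$, and choose $j\in\delta\cap iBi$. Let $\ddot Q\le\ddot P$ and $Q'\le P'$ be the subgroups corresponding to $Q$. On Brauer quotients, $f$ induces an embedding
\[\bar f:(iBi)(Q)\longrightarrow S(\ddot Q)\otimes_k(i'B'i')(Q'),\]
where $S(\ddot Q)$ is a matrix algebra over $k$. The local pointed group $Q'_{\delta'}\le P'_{\gamma'}$ \emph{corresponding} to $Q_\delta$ is defined by the condition that
\begin{equation}\label{e:corr}
\bar f(\Br_Q(j))\quad\text{is conjugate to}\quad \ell\otimes\Br_{Q'}(j'),
\end{equation}
with $\ell$ a primitive idempotent of $S(\ddot Q)$ and $j'\in\delta'\cap i'B'i'$. Put
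\[C=C_H(Q),\qquad C'=C_{H'}(Q'),\qquad E=N_G(Q_\delta)/C,\qquad E'=N_{G'}(Q'_{\delta'})/C'.\]
Let $b_\delta$ be the block of $kC$ containing $\bar\jmath:=\Br_Q(j)$, and $b'_{\delta'}$ the block of $kC'$ containing $\bar\jmath':=\Br_{Q'}(j')$. The fusion groups in the next statement are defined in \ref{n:fusions}.

\begin{thm}[{\cite[Theorem 1.2]{CMT}}]\label{t:main}
In this situation the following hold.

{\rm 1)} The groups $F_A^{\bar G}(Q_\delta)$ and $F_{A'}^{\bar G}(Q'_{\delta'})$ are isomorphic.

{\rm 2)} We have $E\simeq E'$, and there is an $E$-graded basic Morita equivalence between $kN_G(Q_\delta)b_\delta$ and $kN_{G'}(Q'_{\delta'})b'_{\delta'}$.
\end{thm}

Apart from the setting above, we use only textbook results. In particular, no result of \cite{CMT} is used.

\section{Preliminaries}\label{s:prelim}

In this section and the next, $Q$ is any finite $p$-group, and modules are finite dimensional over $k$. We begin with Puig's multiplicity modules (see \cite{The}), in functorial form.

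\begin{nim}\label{n:mult}
Let $V$ be an indecomposable $kQ$-module with vertex $Q$, such that $\End_{kQ}(V)$ has residue field $k$. For a $kQ$-module $U$, let $U[V]$ be the quotient of $\Hom_{kQ}(V,U)$ by the subspace of maps which are not split injections. We write $[\phi]$ for the class of $\phi$.

The $k$-linear functor $U\mapsto U[V]$ sends $V$ to $k$ and kills every other indecomposable module. Hence $U[V]\ne0$ if and only if $V$ is a summand of $U$, and the algebra homomorphism
\[\pi:\End_{kQ}(U)\longrightarrow\End_k(U[V])\]
is surjective. The functor kills modules induced from proper subgroups. It therefore kills relative traces from proper subgroups, since they factor through such modules.

If $Y$ is a permutation $kQ$-module, it follows that there is a well-defined map
\begin{equation}\label{e:tensor}
U[V]\otimes Y(Q)\longrightarrow(U\otimes Y)[V],\qquad [\phi]\otimes\Br_Q(y)\mapsto[v\mapsto\phi(v)\otimes y],
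\end{equation}
natural in $U$ and $Y$. It is an isomorphism: this is clear for $Y=k$, and both sides vanish for $Y=k[Q/R]$ with $R<Q$.
\end{nim}

\begin{nim}\label{n:action}
For any $kQ$-module $V$, consider the group
\[\Gamma(V)=\{(\varphi,s)\in\Aut(Q)\times\GL(V)\mid s(uv)=\varphi(u)s(v)\text{ for all }u\in Q,\ v\in V\}.\]
A \emph{splitting character} of $V$ is a homomorphism $\chi:\Gamma(V)\to k^\times$ such that $\chi(1,\lambda)=\lambda$ for all scalars $\lambda\in k^\times$.

Let $V$ be as in \ref{n:mult}, with a splitting character $\chi$. Let $L$ be a group, possibly infinite, which contains $Q$ as a normal subgroup and stabilizes the isomorphism class of $V$. For $x\in L$, let $c_x$ be conjugation by $x$ on $Q$, and choose $s$ with $(c_x,s)\in\Gamma(V)$. For a $kL$-module $U$, define
\begin{equation}\label{e:action}
x\cdot[\phi]=\chi(c_x,s)\,[x\phi s^{-1}],\qquad [\phi]\in U[V].
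\end{equation}
Any other choice of $s$ differs by a scalar and an element of $1+J(\End_{kQ}(V))$. The scalar cancels. The second factor does not change the class, and has $p$-power order, so it is killed by $\chi$. Thus \eqref{e:action} is well defined, and makes $U[V]$ a $kL$-module, functorially in $U$.

The formula shows that $\pi$ is $L$-equivariant, that $Q$ acts trivially on $U[V]$, and that an element $x$ centralizing $Q$ acts by $[\phi]\mapsto[x\phi]$.
\end{nim}

A $kQ$-module $U$ is an \emph{endopermutation} module if $T=\End_k(U)$ has a $Q$-stable basis. We quote one fact about such modules: if $k$ is algebraically closed, then $T(Q)$ is zero or a simple algebra \cite[\S28]{The}. The following consequence goes back to Dade \cite{Da}.

\begin{lem}\label{l:cap}
Let $U$ be an endopermutation $kQ$-module, and assume that $T(Q)\ne0$, where $T=\End_k(U)$. Then, up to isomorphism, $U$ has a unique indecomposable summand $V$ with vertex $Q$, called its \emph{cap}. It is an endopermutation module with $\End_k(V)(Q)=k$, and $\pi$ induces an isomorphism $T(Q)\simeq\End_k(U[V])$.
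\end{lem}

\begin{proof}
Brauer quotients of $T$ commute with field extensions, so $T(Q)$ is simple. It suffices to show that it is a matrix algebra over $k$; the assertions then follow from Higman's criterion and the lifting of idempotents.

Let $Q\ne1$, and let $Z$ be a central subgroup of order $p$. The algebra $T(Z)$ is also simple, so $\Res_ZU$ has a nonprojective indecomposable summand $V_0$. As $V_0$ is a Jordan block, \ref{n:mult} applies, and $T(Z)\simeq\End_k(U[V_0])$. Since $Z$ is central, $Q/Z$ acts on $U[V_0]$ by composition, and this module is endopermutation. Now use $T(Q)=T(Z)(Q/Z)$ and induction on $|Q|$.
\end{proof}

\begin{lem}\label{l:morita}
Let $\Lambda$ and $\Lambda'$ be symmetric $k$-algebras, and let $W$ be a $(\Lambda,\Lambda')$-bimodule which is projective on each side. Assume that the maps $\Lambda\to\End_{\Lambda'}(W)$ and $\Lambda'\to\End_\Lambda(W)^{\mathrm{op}}$ are surjective. Then there are central idempotents $z$ and $z'$ such that $W=zWz'$ induces a Morita equivalence between $\Lambda z$ and $\Lambda'z'$.
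\end{lem}

\begin{proof}
Let $I$ be the annihilator of $W$ in $\Lambda$. Since $W$ is a summand of some $\Lambda'^n$, the left $\Lambda$-module $\Lambda/I\simeq\Hom_{\Lambda'}(W,W)$ is a summand of $W^n$. Thus $W$ is a progenerator for $\Lambda/I$, and $\Lambda/I$ is a projective $\Lambda$-module. Write $I=\Lambda(1-z)$ with $z$ an idempotent. Then $(1-z)\Lambda z\subseteq Iz=0$. The symmetrizing form makes $z\Lambda(1-z)$ the dual of $(1-z)\Lambda z$, so it vanishes too, and $z$ is central. In the same way we find $z'$, with $\Lambda'z'\simeq\End_\Lambda(W)^{\mathrm{op}}$. Morita's theorem gives the result.
\end{proof}

\section{Clifford extensions of endopermutation modules}\label{s:split}

The next result is a form of the theorem of Dade and Puig \cite{PuSplit}. We prove it by using the generic Jordan type of a module \cite{FPS}. The equality $n_1-n_p=1$ below is an analogue of the description of the Jordan types of endotrivial modules in \cite{CFP}.

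\begin{prop}\label{p:split}
Every endopermutation $kQ$-module $V$ with $\End_k(V)(Q)=k$ has a splitting character.
\end{prop}

\begin{proof}
Put $T=\End_k(V)$ and $d=\dim V$.

a) Assume that $Q$ is elementary abelian. Let $k[t]$ be the polynomial ring in variables $t_u$, for $u\in Q$, and let $k(t)$ be its fraction field. The operator
\[\theta=\sum_{u\in Q}t_u(u-1)\]
on $k(t)\otimes V$ satisfies $\theta^p=0$. Let $n_r$ be the number of its Jordan blocks of size at least $r$, so that $n_1\ge\dots\ge n_p$ and $\sum n_r=d$. We claim that $n_1-n_p=1$.

Define $k[t]$-linear operators on $k[t]\otimes T$ by
\[\alpha(1\otimes a)=\sum_u t_u\otimes(uau^{-1}-a),\qquad \beta(1\otimes a)=\sum_u t_u\otimes(ua-au).\]
As $Q$ is abelian, there is a degree preserving $k$-linear bijection
\[\sigma:t_{u_1}\cdots t_{u_n}\otimes a\longmapsto t_{u_1}\cdots t_{u_n}\otimes au_1\cdots u_n,\]
and $\sigma\alpha=\beta\sigma$. Hence the graded $k[t]$-modules $\Ker\alpha$ and $\Ker\beta$ have the same Hilbert function, and so the same rank.

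The rank of $\Ker\beta$ is the dimension of the centralizer of $\theta$, which is $\sum n_r^2$. On the other hand, $\alpha$ is the action of $\theta$ on the permutation module $T$, which is the sum of one copy of $k$ and of modules $k[Q/R]$ with $R<Q$. The image of $\theta$ in $k(t)[Q/R]$ lies in the radical but not in its square. So it may be taken as one of the variables of this truncated polynomial algebra, and all its Jordan blocks there have size $p$. Thus $\Ker\alpha$ has rank $1+(d^2-1)/p$, and
\[\sum_{q<r}(n_q-n_r)^2=p\sum_r n_r^2-d^2=p-1.\]
In particular $n_1\ne n_p$. Keeping only the terms with $q=1$ or $r=p$, and using $m^2\ge m$ for integers $m$, we get $(p-1)(n_1-n_p)\le p-1$. This proves the claim.

Let $(\varphi,s)\in\Gamma(V)$ act semilinearly on $k(t)\otimes V$, by $t_u\mapsto t_{\varphi(u)}$ and $v\mapsto s(v)$. This action commutes with $\theta$. Let $X$ be an invariant $k(t)$-subspace of dimension $n$. The line $\bigwedge^nX$ in $k(t)\otimes\bigwedge^nV$ contains a vector whose coordinates are polynomials with no common factor, and this vector is unique up to $k^\times$. So $\Gamma(V)$ acts on it by a character $\chi_X$ with $\chi_X(1,\lambda)=\lambda^n$. The invariant subspaces $\Ker\theta$ and $\Img\theta^{p-1}$ have dimensions $n_1$ and $n_p$. The quotient of their characters is therefore a splitting character.

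b) In general we use induction on $|Q|$. Let $Z\ne1$ be the subgroup of central elements of order dividing $p$, and let $V_0$ be the cap of $\Res_ZV$. The group $L=Q\rtimes\Gamma(V)$ acts on $V$ and normalizes $Z$, so it stabilizes the isomorphism class of $V_0$. By a) and \ref{n:action}, $V_1=V[V_0]$ is a module for $L/Z=(Q/Z)\rtimes\Gamma(V)$, on which $(1,\lambda)$ acts as $\lambda$. This gives a homomorphism $\Gamma(V)\to\Gamma(V_1)$ which is the identity on scalars. By Lemma \ref{l:cap}, $\End_k(V_1)\simeq T(Z)$, so $V_1$ is an endopermutation $k[Q/Z]$-module with $\End_k(V_1)(Q/Z)=T(Q)=k$. A splitting character of $V_1$ now pulls back to one of $V$.
\end{proof}

\section{Fusions in a block extension}\label{s:fusions}

We return to the notation of Section \ref{s:intro}.

\begin{nim}\label{n:fusions}
Consider pairs $(\varphi,\bar g)\in\Aut(Q)\times\bar G$ such that $\overline{\varphi(u)}=\bar g\bar u\bar g^{-1}$ for all $u\in Q$. By definition \cite[Definition 3.3]{CMT}, such a pair lies in $F_A^{\bar G}(Q_\delta)$ if
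\[Aj\simeq(Aj)(\bar g^{-1})_\varphi\]
as $\bar G$-graded $(A,\Od Q)$-bimodules. On the right, the grading is shifted by $\bar g^{-1}$ and the action of $Q$ is twisted by $\varphi$. An isomorphism from right to left is right multiplication by a unit $a$ of $jAj$ such that
\begin{equation}\label{e:unit}
a\in A_{\bar g}\qquad\text{and}\qquad au=\varphi(u)a\quad\text{for all }u\in Q.
\end{equation}
So the condition is that such a unit exists.
\end{nim}

The following is \cite[Proposition 4.2]{CMT}, a graded form of \cite[Theorem 3.1]{PuFus}. We include a direct proof.

\begin{prop}\label{p:fusions}
We have $F_A^{\bar G}(Q_\delta)=\{(c_x,\bar x)\mid x\in N_G(Q_\delta)\}\simeq E$.
\end{prop}

\begin{proof}
If $x\in N_G(Q_\delta)$, then ${}^xj={}^cj$ for some $c\in(B^Q)^\times$, and $a=c^{-1}xj$ satisfies \eqref{e:unit} for $(c_x,\bar x)$.

Conversely, let $a$ satisfy \eqref{e:unit}, and let $a^*$ be its inverse in $jAj$. Let $u\in Q$ act on the coset $gH$ by $x\mapsto\varphi(u)xu^{-1}$. Then $a$ is a fixed element of $\Od[gH]$, and left multiplication by $a^*$ is a $Q$-equivariant map $\Od[gH]\to\Od H$. If $Q$ had no fixed point on $gH$, then $a$, and hence $j=a^*a$, would be a sum of relative traces from proper subgroups. This is impossible, as $\delta$ is local. So $\varphi=c_x$ for some $x\in gH$. The elements $ax^{-1}$ and $xa^*$ lie in $B^Q$, and their two products are $j$ and ${}^xj$. These idempotents are therefore conjugate in $B^Q$, that is, $x\in N_G(Q_\delta)$.

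Finally, the kernel of $x\mapsto(c_x,\bar x)$ is $C$.
\end{proof}

\section{The local bimodule}\label{s:local}

\begin{nim}\label{n:W}
From now on, $M$, $\ddot N$, $S$, $B$, $B'$ and $f$ denote their reductions modulo $J(\Od)$. This does not change the Brauer quotients in \eqref{e:corr}, the local points, or their stabilizers. The module $M$ is still a Morita bimodule and a summand of $\Ind_{\ddot P}^K\ddot N$. The isomorphisms $B\simeq\End_{B'}(M)$ and $B'\simeq\End_B(M)^{\mathrm{op}}$ are $K$-equivariant. Every $K$-conjugate of $\ddot P$ meets both $H$ and $H'$ trivially.

Let $V$ be the cap of $\Res_{\ddot Q}\ddot N$, and fix a splitting character of $V$, by Proposition \ref{p:split}. Let $L_0$ be the stabilizer in $N_K(\ddot Q)$ of the isomorphism class of $V$. By \ref{n:action},
\[W:=M[V]\]
is a $kL_0$-module. Since $C\times C'$ centralizes $\ddot Q$, it lies in $L_0$, so $W$ is a $(kC,kC')$-bimodule. As $\pi$ kills relative traces from proper subgroups, an element $a\in B^Q$ acts on $W$ as $\Br_Q(a)\in kC$. The same holds for $B'$.
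\end{nim}

\begin{prop}\label{p:vertex}
For $Y\le L_0$, the module $\Res_YW$ is a summand of a direct sum of modules induced from endopermutation modules of subgroups $Y\cap{}^x\ddot P$, with $x\in K$. In particular, $W$ is projective over $kC$ and over $kC'$.
\end{prop}

\begin{proof}
Write $\Ind_{\ddot P}^K\ddot N=\bigoplus_{x\ddot P}x\otimes\ddot N$. The nontrivial $\ddot Q$-orbits on $K/\ddot P$ contribute modules induced from proper subgroups of $\ddot Q$. Hence $W$ is a summand of the $kL_0$-module
\[\bigoplus_{x\ddot P\in(K/\ddot P)^{\ddot Q}}(x\otimes\ddot N)[V].\]
By \eqref{e:action}, $Y$ permutes these terms as it permutes the cosets, and the stabilizer of $x\ddot P$ is $Y\cap{}^x\ddot P$. By Lemma \ref{l:cap}, a nonzero term has endomorphism algebra $\End_k(x\otimes\ddot N)(\ddot Q)$, so it is an endopermutation module for this stabilizer. For $Y=C$ and $Y=C'$ all the stabilizers are trivial.
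\end{proof}

The next proof is the main step. It applies to the normal subgroup $H'$ the familiar computation of relative traces in a multiplicity algebra (compare \cite[\S14]{The}).

\begin{prop}\label{p:morita}
There are central idempotents $z\in kC$ and $z'\in kC'$ such that $W=zWz'$ induces a Morita equivalence between $kCz$ and $kC'z'$.
\end{prop}

\begin{proof}
Let $\psi\in\End_{kC'}(W)$. Since $W$ is projective over $kC'$ and $\pi$ is surjective, we may write $\psi=\Tr_1^{C'}(\pi(c))$ with $c\in\End_{k\ddot Q}(M)$. The endomorphism
\[a=\sum_{h\in H'}{}^hc\]
of $M$ commutes with $H'$ and with $\ddot Q$, so it is an element of $B^Q$. The group $\ddot Q$ permutes the terms of this sum through its conjugation action on $H'$, whose set of fixed points is $C'$. Each nontrivial orbit contributes a relative trace from a proper subgroup. Therefore
\[\pi(a)=\sum_{h\in C'}{}^h\pi(c)=\psi,\]
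and $\psi$ is multiplication by $\Br_Q(a)\in kC$. Thus $kC\to\End_{kC'}(W)$ is surjective. By symmetry, so is $kC'\to\End_{kC}(W)^{\mathrm{op}}$, and Lemma \ref{l:morita} applies.
\end{proof}

\begin{prop}\label{p:points}
We have $\bar\jmath W\simeq\bar\jmath'kC'$ as right $kC'$-modules. Consequently $\bar\jmath W\bar\jmath'\ne0$, and $b_\delta W=Wb'_{\delta'}$ induces a Morita equivalence between $kCb_\delta$ and $kC'b'_{\delta'}$.
\end{prop}

\begin{proof}
By \eqref{e:f} we have $jM\simeq f(j)(\ddot N\otimes i'B')$, and by \eqref{e:tensor},
\[(\ddot N\otimes i'B')[V]\simeq\ddot N[V]\otimes\Br_{Q'}(i')kC'.\]
The algebra $(S\otimes i'B'i')^{\ddot Q}$ acts on this space through its Brauer quotient $S(\ddot Q)\otimes(i'B'i')(Q')$, and it acts factor by factor, by the naturality of \eqref{e:tensor}. So \eqref{e:corr} gives
\[\bar\jmath W=(jM)[V]\simeq\ell\ddot N[V]\otimes\bar\jmath'kC'.\]
The first factor has dimension $1$, because $S(\ddot Q)\simeq\End_k(\ddot N[V])$. It follows that $\bar\jmath W\bar\jmath'\simeq\bar\jmath'kC'\bar\jmath'\ne0$. Hence the equivalence of Proposition \ref{p:morita} matches the block of $\bar\jmath$ with the block of $\bar\jmath'$.
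\end{proof}

\section{Normalizers and the proof of the main theorem}\label{s:proof}

Set $L=L_0\cap\bigl(N_G(Q_\delta)\times N_{G'}(Q'_{\delta'})\bigr)$.

\begin{prop}\label{p:frattini}
The projections $L\to N_G(Q_\delta)$ and $L\to N_{G'}(Q'_{\delta'})$ are surjective.
\end{prop}

\begin{proof}
Let $(g,g')\in L_0$. Applying this element to the isomorphism of Proposition \ref{p:points}, we get $({}^g\bar\jmath)W\simeq({}^{g'}\bar\jmath')kC'$. By Proposition \ref{p:morita}, ${}^g\bar\jmath$ is conjugate to $\bar\jmath$ in $kC$ if and only if ${}^{g'}\bar\jmath'$ is conjugate to $\bar\jmath'$ in $kC'$. In other words, $g\in N_G(Q_\delta)$ if and only if $g'\in N_{G'}(Q'_{\delta'})$. It is therefore enough to lift the elements of these two groups to $L_0$.

Let $X=H'\ddot Q$, which is the inverse image of $Q$ in $K$. The $kX$-module $jM$ is indecomposable, since its endomorphism algebra is $jB^Qj$. By the Mackey formula, its vertices lie in $K$-conjugates of $\ddot P$. So they meet $H'$ trivially and have order at most $|Q|$. As $\bar\jmath W\ne0$, the module $V$ is a summand of $\Res_{\ddot Q}(jM)$. Hence $\ddot Q$ is a vertex of $jM$, and $V$ is a source.

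Now let $g\in N_G(Q_\delta)$, and choose $x=(g,g')\in K$. Then $x$ normalizes $X$, and
\[{}^x(jM)\simeq({}^gj)M\simeq jM.\]
So $({}^x\ddot Q,{}^xV)$ is another vertex--source pair of $jM$, and it is conjugate to $(\ddot Q,V)$ under $X=\ddot QH'$. Thus $(g,h'g')\in L_0$ for some $h'\in H'$. Since $W\bar\jmath'\ne0$, the same argument applies to $Mj'$ and $N_{G'}(Q'_{\delta'})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
1) Identify $Q$ with $Q'$ through $\ddot Q$. An element $(g,g')\in L$ normalizes $\ddot Q$ and lies in $K$, so
\begin{equation}\label{e:same}
(c_g,\bar g)=(c_{g'},\bar g').
\end{equation}
By Propositions \ref{p:fusions} and \ref{p:frattini}, $F_A^{\bar G}(Q_\delta)$ and $F_{A'}^{\bar G}(Q'_{\delta'})$ are the same subgroup of $\Aut(Q)\times\bar G$.

2) By \eqref{e:same}, for $(g,g')\in L$ we have $g\in C$ if and only if $g'\in C'$. Hence the projections induce isomorphisms
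\[E\simeq L/(C\times C')\simeq E',\]
and $L$ consists of all pairs in $N_G(Q_\delta)\times N_{G'}(Q'_{\delta'})$ with the same image in $E\simeq E'$. So $L$ is the group which plays the role of $K$ for the two local block extensions.

The block $b_\delta$ is $N_G(Q_\delta)$-invariant, so $b_\delta W$ is a $kL$-module. By Proposition \ref{p:points}, its restriction to $C\times C'$ induces a Morita equivalence between $kCb_\delta$ and $kC'b'_{\delta'}$; in particular, it is indecomposable. Thus it induces an $E$-graded Morita equivalence between $kN_G(Q_\delta)b_\delta$ and $kN_{G'}(Q'_{\delta'})b'_{\delta'}$. By Proposition \ref{p:vertex}, it has an endopermutation source, and a vertex contained in a $K$-conjugate of $\ddot P$. Both projections of this vertex are injective, so the equivalence is basic.
\end{proof}

\begin{rem}
a) The projections of this vertex are defect groups of $b_\delta$ in $N_G(Q_\delta)$ and of $b'_{\delta'}$ in $N_{G'}(Q'_{\delta'})$. Indeed, let $D\le N_G(Q_\delta)$ have inverse image $\tilde D$ in $L$. The isomorphism $kCb_\delta\simeq\End_{kC'}(b_\delta W)$ identifies $\Tr_D^{N_G(Q_\delta)}$ with $\Tr_{\tilde D}^L$, and Higman's criterion applies. The other side is symmetric.

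b) By Proposition \ref{p:points}, the local equivalence matches the simple modules associated with $\delta$ and $\delta'$. This is the property used in \cite[Corollary 8.2]{CMT} to deduce the invariance of the residual Clifford extensions.
\end{rem}

\end{document}
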